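\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[On the generalized Cartwright-Littlewood theorem]{An elementary proof of the generalized Cartwright-Littlewood fixed point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of a theorem of Boro\'nski: an orientation preserving homeomorphism $h$ of the plane fixes a point of a continuum $C$ whenever $h^{-1}(C)\cup C$ is acyclic and some forward or backward orbit stays in $C$. Earlier proofs construct a fixed point free homeomorphism of a whole plane and then quote Brouwer's theorem on such homeomorphisms. We need neither the construction nor Brouwer's theorem. A radial projection confines the problem to one disk, where the period of an orbit can be lowered to two, and period two is excluded by comparing two logarithms. Kucharski's extension of the theorem follows from the same argument.
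\end{abstract}

\maketitle

\section{Introduction}
Motivated by van der Pol's equation, M.L. Cartwright and J.E. Littlewood proved in 1951 a fixed point theorem for invariant plane continua. Here a {\itshape continuum} is a nonempty compact connected set, possibly a single point, and a plane continuum is {\itshape acyclic} when its complement is connected.

\begin{theoremA}[Cartwright and Littlewood \cite{CL}]
An orientation preserving homeomorphism of $\mathbb{R}^2$ fixes a point in each acyclic continuum that it maps onto itself.
\end{theoremA}

The short proofs of O.H. Hamilton \cite{Ha} and M. Brown \cite{B77} are reductions to the following theorem (see \cite{Gu} for more of the history).

\begin{theoremB}[Brouwer \cite{Br}]
An orientation preserving homeomorphism of $\mathbb{R}^2$ with a bounded forward orbit has a fixed point.
\end{theoremB}

The subject of this paper is J.P. Boro\'nski's generalization of Theorem A to continua that need not be invariant \cite[Theorem 1.1]{Bo}.

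\begin{theorem}\label{main1}
Suppose that $h$ is an orientation preserving homeomorphism of $\mathbb{R}^2$, that $C$ is a continuum, and that $h^{-1}(C)\cup C$ is acyclic. If the forward orbit or the backward orbit of some $c\in C$ lies in $C$, then $h$ fixes a point of $C$.
\end{theorem}

Two main routes to this result are known. Boro\'nski, following Brown, lifts $h$ to the universal cover of a component of $\mathbb{R}^2\setminus\operatorname{Fix}(h)$, uses the theorem that this cover is a plane, and applies Theorem B there. P. Kucharski \cite{Ku}, following Hamilton, analyzes the intersection of two Jordan domains, extends a restriction of $h$ to a planar homeomorphism with no new fixed points, and again applies Theorem B. G. Ostrovski \cite{Os} had used an extension of this kind for locally connected sets. There is also an approach through linked orbits \cite{Ku}, which starts from a strengthening of the periodic case of Theorem B.

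We shall prove Theorem \ref{main1} directly. The only tools are the Schoenflies theorem for polygons, the homogeneity of plane domains, and winding numbers. In particular we do not use Theorem B, the identification of a universal cover with the plane, or the structure of intersections of Jordan domains. The lifting argument is short once its two large inputs are granted. Our simplification consists in removing both inputs, by an argument of about the length of a proof of Theorem B alone (compare \cite[Section 2]{MYZ}). What we prove is the following statement, an open disk version of \cite[Corollary 1.2]{Os}.

\begin{theorem}\label{main2}
Suppose that $h$ is an orientation preserving homeomorphism of $\mathbb{R}^2$, that $D$ is the open unit disk, and that $V$ is a component of $D\cap h^{-1}(D)$. If a compact subset of $V$ contains a forward orbit, then $h$ fixes a point of $V$.
\end{theorem}

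Theorem \ref{main1} follows in a few lines. So does Theorem B: put the orbit in a closed disk $P$ and rescale so that $P\cup h(P)\subseteq D$. We also recover Kucharski's answer \cite{Ku} to the question that closes \cite{Bo}.

\begin{corollary}\label{main3}
Suppose that $h$ is an orientation preserving homeomorphism of $\mathbb{R}^2$ and $X$ is an acyclic continuum. Every component of $X\cap h(X)$ that contains a forward or backward orbit contains a fixed point.
\end{corollary}

Several of our ideas come from proofs of Theorem B. Perturbing a map on a set disjoint from its image is a standard device \cite{B84}. The plan of closing an orbit, lowering its period, and treating period two separately is due to A. Fathi \cite{Fa}; see also M. Barge and J. Franks \cite{BF}. Our use of a largest round disk disjoint from its image is close to that of J. Mai, K. Yan and F. Zeng \cite{MYZ}. Period two was treated with winding numbers by Brown \cite{B90}, and our computation is a variant of his idea, using the familiar angle function on pairs of distinct points.

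These arguments do not apply as they stand to Theorem \ref{main2}, because the iterates of an arc in $V$ may leave $D$ and come back. The step that we add is to project $h(D\setminus V)$ radially onto $\partial D$, which removes all such returns. It takes the place of the lift in \cite{Bo} and of the extensions in \cite{Ha,Ku,Os}. The resulting map is not injective in general, but it turns out that the injectivity which survives is enough.

\section{Preliminaries}
We identify $\mathbb{R}^2$ with $\mathbb{C}$ and write $D$ for the open unit disk and $[p,q]$ for the straight segment from $p$ to $q$. For a map $g:D\to\mathbb{C}$, the notation $g^k(p)$ presupposes that $p,g(p),\ldots,g^{k-1}(p)\in D$. The {\itshape period} of a periodic point means its least period. A set $A\subseteq D$ is {\itshape free} for $g$ if $g(A)\cap A=\emptyset$. If $g$ is continuous, all sufficiently small neighborhoods of a compact free set are free. A homeomorphism of $\mathbb{C}$ is {\itshape supported in} $N$ if it is the identity outside a compact subset of $N$; it then preserves orientation and maps $N$ onto itself. We use three standard facts.

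\smallskip
\noindent
(F1) {\itshape If an acyclic continuum $K$ lies in an open set $U$, then there is a homeomorphism $\psi$ of $\mathbb{C}$ with $K\subseteq\psi(D)$ and $\psi(\overline{D})\subseteq U$.}

Indeed, $\mathbb{S}^2\setminus K$ is open and connected, so it contains a continuum $Z\supseteq\mathbb{S}^2\setminus U$. The closed cells of a fine hexagonal tiling that meet $K$ form a connected surface missing $Z$. Its outer boundary is a simple closed polygon with $K$ inside and $Z$ outside. By the Schoenflies theorem for polygons \cite[Chapter 3]{Mo}, a homeomorphism of $\mathbb{C}$ carries $\partial D$ onto this polygon.

\smallskip
\noindent
(F2) {\itshape If $N\subseteq\mathbb{C}$ is open and connected and $p,q\in N$, then some homeomorphism supported in $N$ sends $q$ to $p$.}

This is clear for a round disk. In general it follows that the orbits in $N$ of the group of such homeomorphisms are open, so there is only one.

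\smallskip
\noindent
(F3) {\itshape A continuous map from a connected, locally path connected space to $\mathbb{C}\setminus\{0\}$ has a continuous logarithm if its winding number along every loop is zero. On a connected set, two continuous logarithms of the same function differ by a constant.}

\section{Proofs of the main results}
We begin with the reduction to a disk.

\begin{proof}[Proof of Theorem \ref{main1}, given Theorem \ref{main2}]
The set $K=C\cup h(C)$ is the image of $h^{-1}(C)\cup C$ under $h$, so it is an acyclic continuum. We may therefore exchange $h$ and $h^{-1}$ if necessary, and assume that the forward orbit of $c$ lies in $C$. If $C$ contains no fixed point, neither does $K$. By (F1), after conjugating $h$ we have $K\subseteq D\subseteq\mathbb{C}\setminus\operatorname{Fix}(h)$. Then $C$ lies in one component of $D\cap h^{-1}(D)$, contrary to Theorem \ref{main2}.
\end{proof}

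Call a continuous map $g:D\to\mathbb{C}$ {\itshape admissible} if it has no fixed point, the open set $V_g=g^{-1}(D)$ is connected, and $g$ agrees on $V_g$ with an orientation preserving homeomorphism of $\mathbb{C}$. All periodic orbits of such a map lie in $V_g$. Moreover,
\begin{equation}\label{inj}
g(u)\neq g(v)\qquad\text{whenever } u\in V_g,\ v\in D,\ u\neq v,
\end{equation}
since $g(v)=g(u)\in D$ would put $v$ in $V_g$, where $g$ is injective.

\begin{claim}\label{push}
Let $g$ be admissible, let $A$ be a continuum that is free for $g$, and let $p,q\in A$.
\begin{enumerate}
\item[(a)] For each compact $F\subseteq\mathbb{C}\setminus A$ there is a homeomorphism $\phi$ of $\mathbb{C}$, equal to the identity on $F$, such that $\phi(q)=p$ and $\phi\circ g$ is admissible.
\item[(b)] If $q=g^k(p)$ with $k\geq1$, then some admissible map has a periodic point of period at most $k$.
\end{enumerate}
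\end{claim}

\begin{proof}
(a) Take a free connected open set $N$ with $A\subseteq N\subseteq D\setminus F$, and let $\phi$ be given by (F2). As $\phi(D)=D$, we have $V_{\phi\circ g}=V_g$, and only fixed points need checking. Suppose $\phi(g(z))=z$. If $g(z)\notin N$ then $g(z)=z$, and if $g(z)\in N$ then also $z\in N$. Both are impossible.

(b) Decreasing $k$ and changing $q$ accordingly, we may assume that the set $F=\{g(p),\ldots,g^{k-1}(p)\}$ misses $A$. Then (a) gives $(\phi\circ g)^k(p)=p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $c$ and its forward orbit lie in a compact subset of $V$, and suppose that $h$ has no fixed point in $V$. Let $\rho:\mathbb{C}\setminus\{h(c)\}\to\partial D$ be the projection along rays issuing from $h(c)\in D$. Define
\[
g_0(z)=\begin{cases} h(z) & \text{if } z\in V,\\ \rho(h(z)) & \text{if } z\in D\setminus V.\end{cases}
\]
Since $V$ is a component of $D\cap h^{-1}(D)$, the map $h$ sends $D\cap\partial V$ into $\partial D$, where $\rho$ is the identity. So $g_0$ is continuous. As $g_0^{-1}(D)=V$, it is admissible. A small closed disk about a limit point of the sequence $g_0^i(c)=h^i(c)$ is free and contains two terms of that sequence. By Claim \ref{push}(b), some admissible map has a periodic point.

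Among all admissible maps and their periodic points, choose $g$ and $x$ with the smallest period $n\geq2$. By Claim \ref{push}(b),
\begin{equation}\label{min}
\parbox{0.8\textwidth}{if $f$ is admissible and $0<k<n$, then no continuum that is free for $f$ contains both a point $p$ and its iterate $f^k(p)$.}
\end{equation}
Let $E\subseteq V_g$ be a closed round disk centered at $x$. Since $V_g\setminus\{x\}$ is connected, (F2) gives a homeomorphism supported in this set that moves $g(x)$ into $E$. Conjugation by it preserves admissibility, the set $V_g$, and the period of $x$. So we may assume that
\[
y:=g(x)\in E.
\]

CASE I. Suppose $n=2$, so that $g(y)=x$. By \eqref{inj}, the difference quotient
\[
Q(u,v)=\frac{g(v)-g(u)}{v-u}
\]
has no zero on $M=\{(u,v)\in E\times D: u\neq v\}$. The map $(u,v)\mapsto\bigl(u,\frac{v-u}{1-\bar uv}\bigr)$ is a homeomorphism of $M$ onto $E\times(D\setminus\{0\})$. Hence $\pi_1(M)$ is generated by the loop in which $u=x$ and $v$ runs once around a small circle about $x$. Because $g$ preserves orientation near $x$, the winding number of $Q$ along this loop is $1-1=0$. So $Q$ has a continuous logarithm $L$ on $M$.

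On the connected set of pairs of distinct points of $E$, both $L(u,v)$ and $L(v,u)$ are logarithms of $Q(u,v)$. Their difference is constant and changes sign when $u$ and $v$ are exchanged, so it vanishes. In particular $L(x,y)=L(y,x)$.

The function $g(z)-z$ has no zero in $D$, so it has a continuous logarithm $\ell$ there. For $u\in E$, both $\ell(g(u))-\ell(u)$ and $L(u,g(u))$ are continuous logarithms of $Q(u,g(u))$. Their difference takes the same value at $x$ and at $y$:
\[
\ell(y)-\ell(x)-L(x,y)=\ell(x)-\ell(y)-L(y,x).
\]
Thus $\ell(x)=\ell(y)$. Exponentiating gives $y-x=x-y$, a contradiction.

\smallskip
CASE II. Suppose $n\geq3$. Let $B\subseteq E$ be the largest open round disk centered at $x$ that is free for $g$. Then $\overline{B}$ is not free, for otherwise it would miss $y$, and $B$ could be enlarged within $E$. Choose $a\in\overline{B}$ with $b:=g(a)\in\overline{B}$.

The sets $B$ and $g(B)$ are open and disjoint, so each misses the closure of the other. Hence if $z$ and $g(z)$ both lie in $\overline{B}$, they are two distinct points of $\partial B$. Consequently
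\begin{equation}\label{seg}
\text{every segment in $\overline{B}$ with an endpoint in $B$ is free for $g$.}
\end{equation}
In particular the radii $\alpha=[x,a]$ and $\beta=[x,b]$ are free. The arc $\gamma=g(\alpha)\subseteq D$ joins $y$ to $b$. It is free too, by \eqref{inj} applied to the disjoint sets $\alpha\subseteq V_g$ and $\gamma\subseteq D$.

We check that $\beta$ misses the compact set
\[
F=\{g(x),\ldots,g^{n-1}(x)\}\cup g(\gamma).
\]
It misses the listed points by \eqref{min}. Suppose that $q=g^2(p)\in\beta$ for some $p\in\alpha$. We cannot have both $p=a$ and $q=b$, since $g^2(a)=g(b)\neq b$. So $[p,q]$ is free by \eqref{seg}, which contradicts \eqref{min} with $k=2$.

Now Claim \ref{push}(a), applied to $\beta$ and $F$, gives an admissible map $f=\phi\circ g$, where $\phi(x)=b$ and $\phi$ is the identity on $F$. Since $f(\gamma)=g(\gamma)$, the arc $\gamma$ is free for $f$. But under $f$ we have
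\[
y=g(x)\mapsto g^2(x)\mapsto\cdots\mapsto g^{n-1}(x)\mapsto\phi(x)=b,
\]
so $\gamma$ contains both $y$ and $f^{n-1}(y)$. This contradicts \eqref{min}.
\end{proof}

It remains to deduce the corollary.

\begin{proof}[Proof of Corollary \ref{main3}]
Let $C$ be the component in question. The subsequential limits of the given orbit form a nonempty compact set $\Lambda\subseteq C$ with $h(\Lambda)=\Lambda$. So $\Lambda$ lies in $C'=h^{-1}(C)$, which is a component of $X\cap h^{-1}(X)$. By (F1) there are open disks $D_1\supseteq D_2\supseteq\cdots\supseteq X$, each the image of $D$ under a planar homeomorphism, with $\bigcap_j\overline{D_j}=X$. Let $W_j$ be the component of $D_j\cap h^{-1}(D_j)$ that contains $C'$. By Theorem \ref{main2}, each of the nested continua $\overline{W_j}$ meets the closed set $\operatorname{Fix}(h)$, and hence so does their intersection. That intersection is a connected subset of $X\cap h^{-1}(X)$ containing $C'$, so it equals $C'$. Finally, a fixed point in $C'$ belongs to $h(C')=C$.
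\end{proof}

\section{Examples}
The proof shows that admissible maps have no periodic points. Two examples show that this requires both the connectedness and the orientation condition. The first, taken from \cite{Bo}, explains why we project onto $\partial D$ and do not merely restrict $h$ to $D$.

\begin{example}
Let $h(z)=-z$, and take a thin open disk around the upper half of the unit circle. Change coordinates so that this disk becomes $D$. Then $h|D$ has an orbit of period $2$ and no fixed point. It fails to be admissible only because $D\cap h^{-1}(D)$ is disconnected.
\end{example}

\begin{example}
Let $h(s,t)=(-s,\,t+\max\{0,\tfrac14-|s|\})$. This homeomorphism reverses orientation, has no fixed point, and exchanges the points $(\pm\frac12,0)$. The set $D\cap h^{-1}(D)$ is connected, since it contains the horizontal diameter of $D$ and its vertical sections are intervals. Here the winding number of $Q$ in CASE I is $-2$, so the logarithm $L$ does not exist.
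\end{example}

\end{document}
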